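\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\TV}{TV}

\title[Separation rates for polynomial constraints]{Sharp minimax separation rates for testing polynomial constraints on a high-dimensional Gaussian mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many statistical hypotheses are polynomial constraints on a parameter. How far from such a hypothesis must a $k$-dimensional Gaussian mean lie before a test can notice? Sharp answers are known for special shapes, such as subspaces and balls. For a general nonlinear constraint, the available guarantee is the estimation rate $k^{1/2}$.

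We determine the worst-case minimax separation for one equation or inequality in every dimension and degree, up to constants that depend only on the error level. It is of order $1$ in degree one, $k^{1/4}$ in degree two, and $k^{1/2}$ from degree three onwards. In particular, testing a single smooth cubic can be as hard as estimating the whole mean. Typical constraints are easier: for $r\le ck$ random homogeneous equations of degree $D$, the separation is of order $k^{1/2-1/(2D)}r^{1/(4D)}$, which extends the classical rate $r^{1/4}$ of the chi-square test. No bound contains a logarithmic factor. The main lower bounds are proved by planting the unknown mean in the coefficients of the hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We observe $X=\mu+Z$, where $\mu\in\R^k$ is unknown and $Z\sim\cN(0,I_k)$. Given a nonempty closed set $V\subset\R^k$, we wish to test
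\begin{equation}\label{problem}
H_0:\mu\in V\qquad\text{against}\qquad H_1:\mu\in V^\rho\equiv\{x:\dist(x,V)\ge\rho\},
\end{equation}
with $\dist$ the Euclidean distance. A test is a measurable function $\phi:\R^k\to[0,1]$. For two parameter sets $A_0,A_1$, put
\[
\cR(A_0,A_1)=\inf_\phi\Big\{\sup_{\mu\in A_0}\E_\mu\phi+\sup_{\mu\in A_1}\E_\mu(1-\phi)\Big\},
\]
where an empty supremum is zero. At error level $\eta\in(0,1)$, the \emph{minimax separation} of $V$ is
\[
\rho_\eta(V)=\inf\{\rho>0:\cR(V,V^\rho)\le\eta\}.
\]
The test that rejects when $\dist(X,V)\ge\rho/2$ can only err if $|Z|\ge\rho/2$. By Markov's inequality, every $V$ therefore satisfies
\begin{equation}\label{trivial}
\rho_\eta(V)\le\sqrt{8k/\eta}.
\end{equation}
This is the rate at which $\mu$ can be estimated. If $V$ is a subspace of codimension $r$, the chi-square test does much better, and $\rho_\eta(V)$ is of order $r^{1/4}$ \cite{IS,Baraud}.

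Our subject is the case where $V$ is defined by polynomials. Examples include the equality of the norms of two signals, the vanishing of a sum of products of effects, and the invariants of factor analysis \cite{DSS}. The literature on general constraints of this kind is mostly about the \emph{size} of tests, because singular points of $V$ invalidate the usual chi-square calibration \cite{Drton,DX,BN}. Sturma, Drton and Leung \cite{SDL} restore size control through unbiased estimators of the constraints, and McCormack \cite{McC} studies the existence of unbiased tests in multinomial models. These works do not determine how the attainable \emph{power} depends on the dimension and the degree. The ``variety hypothesis'' of \cite{LRST} is a different problem, in which the variety is unknown.

On the minimax side, the closest work is that of Blanchard, Carpentier and Gutzeit \cite{BCG}, who study \eqref{problem} for convex $V$. They show that a ball of radius $R$ has separation of order $\max\{1,\min(k^{1/4},k^{1/2}/R)\}$. Using moment matching as in \cite{JN,CL}, they also show that an orthant has separation at least of order $k^{1/2}/\log^{3/2}k$. They leave open the description of the rate for a general shape. Comminges and Dalalyan \cite{CD} treat diagonal quadratic constraints in regression, but measure separation by the value of the constraint. Kania et al.\ \cite{KMWB} treat $\ell_p$ balls with separation in $\ell_p$. Lower bounds for estimating smooth functionals \cite{KZ} concern smoothness classes, and do not yield polynomial examples of low degree.

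Thus a basic question has remained unanswered: \emph{does a bound on the degree of a constraint make it easier to test than \eqref{trivial} suggests, and by how much?} To our knowledge, the worst-case rate was not known for any degree above one, and \eqref{trivial} was the best general upper bound even for quadrics.

\subsection{New contributions}
We answer this question for the worst single constraint and for typical systems of constraints.
\begin{compactenum}
\item Every quadratic equation or inequality can be tested at separation of order $k^{1/4}$, whatever its coefficients. Some cubic ones require order $k^{1/2}$. This determines the worst-case rate in all degrees (Theorem~\ref{thm:worst}).
\item A random system of $r\le ck$ homogeneous equations of degree $D$ has separation of order $k^{1/2-1/(2D)}r^{1/(4D)}$ (Theorem~\ref{thm:generic}).
\end{compactenum}
For the lower bounds, we draw the mean first and then draw the coefficients of the hypothesis, slightly perturbed in a direction determined by the mean. If the perturbation is undetectable even with the help of $X$, then a typical unperturbed hypothesis is hard to test. Planting is a familiar device for random constraint problems \cite{AC,HK}. Our calculations use the second moment method for spiked tensors \cite{MRZ,PWB}, with $X$ acting as side information (compare \cite{LMLKZ}).

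\subsection{Outline and notation}
Section~\ref{sec:why} explains where the exponents come from. Section~\ref{sec:main} states and proves the two theorems, given two planting lemmas that are established in Section~\ref{sec:plant}. Section~\ref{sec:disc} lists what remains open. The appendices contain standard Gaussian facts and a regularity lemma for random systems.

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor. The injective norm $\|A\|$ of a tensor is the maximum of its multilinear form over unit vectors; for a matrix it is the operator norm. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. A \emph{sign vector} in $\R^m$ is uniformly distributed on $\{\pm m^{-1/2}\}^m$. Positive constants $c,C$ may change between occurrences and never depend on $k$ or $r$.

\section{Why should the degree matter?}\label{sec:why}

Apart from the identities \eqref{hermite} and \eqref{HS}, this section is only motivation.

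\subsection{Unbiased estimation of a polynomial}
Let $Y\sim\cN(\mu,sI_k)$, let $g$ be a polynomial, and put $\hat g=e^{-s\Delta/2}g$, where $\Delta$ is the Laplacian. The operator $e^{-s\Delta/2}$ maps the monomials $(y-\mu)^\alpha$ to orthogonal Hermite polynomials with squared norms $s^{|\alpha|}\alpha!$. Expanding $g$ around $\mu$ gives the classical formulas
\begin{equation}\label{hermite}
\E\hat g(Y)=g(\mu),\qquad \var\hat g(Y)=\sum_{j\ge1}\frac{s^j}{j!}|\nabla^jg(\mu)|^2.
\end{equation}
A tensor $A$ of order $j$ on $\R^k$ consists of $k^{j-1}$ fibres, each of length at most $\|A\|$, so
\begin{equation}\label{HS}
|A|^2\le k^{j-1}\|A\|^2.
\end{equation}
Near the origin, a form of degree $D$ with injective norm one can thus be estimated with error of order $k^{(D-1)/2}$. If its value at distance $\rho$ from its zero set is of order $\rho^D$, then signal and noise balance at $\rho=k^{1/2-1/(2D)}$.

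\subsection{Where this calculation breaks down}
A real polynomial can be tiny, compared with its derivatives, far from its real zeros. Take $\sum_i(x_i+My_i^2)^2$ with $M$ very large. The variables $y_i$ need only move imperceptibly, so they act as existential quantifiers, and the zero set imitates the orthant $\{x\le0\}$. We shall see that a cubic can hide a much richer condition in this way, namely that a matrix depending linearly on $x$ has a large eigenvalue.

Quadrics can be badly scaled too, but a single Lagrange multiplier repairs the scaling. Random systems need no repair, because their Hessians have many eigenvalues of each sign.

\section{Sharp separation rates}\label{sec:main}

Let $\rho^{=}_\eta(k,D)$ be the supremum of $\rho_\eta(V)$ over all nonempty sets $V=\{f=0\}\subset\R^k$, where $f$ is a real polynomial of degree at most $D$. Define $\rho^{\le}_\eta(k,D)$ in the same way from the sets $\{f\le0\}$.

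\begin{theorem}[The worst single constraint]\label{thm:worst}
For all $k,D\ge1$ and $\eta\in(0,1)$, both $\rho^{=}_\eta(k,D)$ and $\rho^{\le}_\eta(k,D)$ lie between $c(\eta)$ and $C(\eta)$ times
\[
\begin{cases}1&\text{if }D=1,\\ k^{1/4}&\text{if }D=2,\\ k^{1/2}&\text{if }D\ge3.\end{cases}
\]
For $D=2$ one can take $C(\eta)=29/\sqrt\eta$.
\end{theorem}

A tensor $T\in\R^r\otimes(\R^k)^{\otimes D}$ defines the homogeneous map $F_T(x)=T(x^{\otimes D})\in\R^r$ and the cone $V_T=\{F_T=0\}$. Independent standard normal entries give the usual rotation-invariant (Kostlan) random system. The tensor is known to the statistician.

\begin{theorem}[Typical systems]\label{thm:generic}
Let $D\ge2$ and $\eta,\delta\in(0,1)$. There are $c,C>0$, depending only on $(D,\eta,\delta)$, with the following property. If $1\le r\le ck$ and $T$ has independent $\cN(0,1)$ entries, then, outside an event of probability at most $\delta$,
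\[
c\,\psi\le\rho_\eta(V_T)\le C\psi,\qquad\text{where }\ \psi=k^{\frac12-\frac1{2D}}\,r^{\frac1{4D}}.
\]
\end{theorem}

We make three comments.
\begin{compactenum}[(a)]
\item The mean of $n$ observations has noise $Z/\sqrt n$. Both families of hypotheses are invariant under dilation, so all rates are then divided by $\sqrt n$. For example, detecting a violation of size $\varepsilon$ takes of order $\sqrt k/\varepsilon^2$ observations for the worst quadric and $k/\varepsilon^2$ for the worst cubic.
\item Setting $D=1$ in $\psi$ recovers the classical $r^{1/4}$. For a single equation, the typical and worst-case rates agree when $D\le2$. They differ for every $D\ge3$; for cubics they are $k^{1/3}$ and $k^{1/2}$.
\item The hard cubic has a nonvanishing gradient at every real zero. Its difficulty is therefore not caused by singular points.
\end{compactenum}

\medskip
The lower bounds use the following construction. Fix a dimension $\ell$ and $\theta\in(0,1/16]$, and let
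\begin{equation}\label{prior}
a^2=\frac{\theta}{1-\theta},\qquad \mu\sim\cN(0,a^2I_\ell),\qquad u=\frac{\mu}{|\mu|},\qquad X=\mu+Z.
\end{equation}
Let $\nu$ be the law of $X$, and let $\gamma$ be the standard Gaussian measure on a Euclidean space $\cT$. A \emph{planted model} $P$ is a Markov kernel $u\mapsto P_u$ on $\cT$. Given $(\mu,Z)$, we draw $T$ from $P_u$. The detectability of the model is
\[
\fd(P)=\TV\big(\text{law of }(X,T),\ \nu\otimes\gamma\big).
\]

\begin{lemma}[From planted models to a fixed hypothesis]\label{lem:transfer}
Let $P^0,P^1$ be planted models and let $A_0,A_1\subset\R^\ell\times\cT$ be Borel sets, with sections $A_i(T)\subset\R^\ell$. Suppose, for $i=0,1$, that $\fd(P^i)\le\epsilon$ and that $(\mu,T)\in A_i$ with probability at least $1-\epsilon$ in the model $P^i$. Then there is a Borel function $\fe\ge0$ on $\cT$ such that
\[
\int\fe\,d\gamma\le8\epsilon\qquad\text{and}\qquad \cR\big(A_0(T),A_1(T)\big)\ge1-\fe(T)\ \text{ for every }T.
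\]
\end{lemma}

\begin{lemma}[Three perturbations that are hard to detect]\label{lem:quiet}
Below, $W\sim\gamma$ and the sign vector $v$ are independent of each other and of $(\mu,Z)$.
\begin{compactenum}[(i)]
\item Let $\cT=\R^\ell\otimes\R^m\otimes\R^m$ and $v\in\R^m$. The model $T=W+19\sqrt m\,u\otimes v\otimes v$ has $\fd^2\le C(\theta+\sqrt{m/\ell})$, with $C$ absolute.
\end{compactenum}
For the other two statements, let $D\ge2$, $\ell=k$, $r\le k/400$ and $\cT=\R^r\otimes(\R^k)^{\otimes D}$, and suppose that $\theta^D=\sqrt r/k$.
\begin{compactenum}[(i)]
\setcounter{enumi}{1}
\item For $v\in\R^r$ and $\beta>0$, the model $T=W+\beta\sqrt k\,v\otimes u^{\otimes D}$ has $\fd^2\le C(D)\beta^2$.
\item The model $T=W-W(u^{\otimes D})\otimes u^{\otimes D}$ has $\fd^2\le C(D)\,r/k$.
\end{compactenum}
\end{lemma}

We now prove the theorems.

\subsection{Proof of Theorem~\ref{thm:worst} for $D\le2$}
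If $D=1$ and $V\ne\R^k$, then $V$ is a hyperplane or a half-space, and only its normal direction matters. The argument for \eqref{trivial} gives $\rho_\eta(V)\le\sqrt{8/\eta}$. Since $\TV(\cN(0,1),\cN(\rho,1))<\rho$, we also have $\rho_\eta(V)\ge1-\eta$.

The lower bound for $D=2$ is classical. Take $f(x)=|x|^2$, so that $V=\{0\}$ in both cases, and let $\mu$ be $\rho$ times a sign vector. The chi-square divergence of the resulting mixture from $\cN(0,I_k)$ is $\cosh^k(\rho^2/k)-1\le e^{\rho^4/(2k)}-1$. Hence $\rho_\eta(V)\ge(1-\eta)^{1/2}k^{1/4}$.

For the upper bound, let $f(x)=x^\top Ax+2b^\top x+f(0)$, and assume that $\{f\le0\}$ is nonempty. After a rotation, $A$ is diagonal with entries $a_1\le\dots\le a_k$. Put
\[
\alpha=\max(0,-a_1),\qquad \cI=\{\lambda>0:\lambda\ge2\alpha\},\qquad w_i(\lambda)=\frac{a_i}{a_i+\lambda}.
\]
For $\lambda\in\cI$ we have $a_i+\lambda\ge\lambda/2$. Thus $w_i(\lambda)$ lies in $[-1,1]$ and is nondecreasing in $i$. Our statistic is a debiased version of the Lagrangian dual familiar from the S-lemma \cite{PT}:
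\[
S_f(X)=\sup_{\lambda\in\cI}\Big\{M_\lambda(X)-\sum_iw_i(\lambda)\Big\},\qquad
M_\lambda(x)=\min_y\Big\{\frac{f(y)}\lambda+|y-x|^2\Big\}.
\]
Fix $\mu$ and let $h_\lambda=(A+\lambda I)^{-1}(A\mu+b)$. Completing the square gives
\begin{gather}
M_\lambda(X)-\sum_iw_i(\lambda)=M_\lambda(\mu)+2\langle h_\lambda,Z\rangle+\sum_iw_i(\lambda)(Z_i^2-1),\label{expand}\\
M_\lambda(\mu)=\frac{f(\mu-h_\lambda)}{\lambda}+|h_\lambda|^2=\frac{f(\mu)-h_\lambda^\top(A+\lambda I)h_\lambda}{\lambda}.\label{value}
\end{gather}
We shall use the threshold $t=52\sqrt k/\eta$ and the separation $\rho=4\sqrt t\le29k^{1/4}/\sqrt\eta$.

\subsubsection{Size}
Suppose $f(\mu)\le0$. Then \eqref{value} gives $M_\lambda(\mu)\le-|h_\lambda|^2/2$. With the convention $h_\infty=0$, it follows that $S_f\le L+Q$, where
\[
L=\sup_{\lambda\in\cI\cup\{\infty\}}\Big\{2\langle h_\lambda,Z\rangle-\frac{|h_\lambda|^2}2\Big\},\qquad
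Q=\sup_{\lambda\in\cI}\Big|\sum_iw_i(\lambda)(Z_i^2-1)\Big|.
\]
Both variables are nonnegative. We bound them using monotonicity in $i$ and in $\lambda$, as in the theory of ordered linear smoothers \cite{Kneip}.

Summation by parts gives $Q\le3\max_j|\sum_{i\le j}(Z_i^2-1)|$, so Doob's inequality yields $\E Q\le6\sqrt{2k}$. For $\lambda\le\lambda'$ we have $\langle h_\lambda,h_{\lambda'}\rangle\ge|h_{\lambda'}|^2$, and hence
\[
|h_\lambda-h_{\lambda'}|^2\le|h_\lambda|^2-|h_{\lambda'}|^2.
\]
The increments of $\langle h_\lambda,Z\rangle$ thus have no more variance than those of $B(|h_\lambda|^2)$, where $B$ is a Brownian motion. Apply the Sudakov--Fernique inequality (Lemma~\ref{lem:facts}(v)) on finite sets of $\lambda$ and pass to the limit. This gives
\[
\E L\le\E\sup_{s\ge0}\{2B(s)-s/2\}=4,
\]
because $\sup_s\{B(s)-s/4\}$ is exponential with mean $2$. Therefore $\E(L+Q)\le13\sqrt k$, and
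\begin{equation}\label{size}
P_\mu(S_f>t)\le\eta/4.
\end{equation}

\subsubsection{Power}
Suppose $f>0$ on the open ball of radius $\rho$ around $\mu$. We claim that some $\lambda\in\cI$ satisfies
\begin{equation}\label{goodlambda}
|h_\lambda|\le\rho/2\qquad\text{and}\qquad M_\lambda(\mu)\ge\rho^2/8.
\end{equation}
If $|h_\lambda|=\rho/2$ for some $\lambda$, this follows from \eqref{value}. Otherwise $|h_\lambda|<\rho/2$ throughout $\cI$, since $h_\lambda$ is continuous and tends to zero as $\lambda\to\infty$.

In the latter case we must have $\alpha>0$. Indeed, if $\alpha=0$, pick $x_0$ with $f(x_0)\le0$. Then
\[
f(\mu-h_\lambda)\le\lambda M_\lambda(\mu)\le\lambda|x_0-\mu|^2\longrightarrow0\qquad\text{as }\lambda\downarrow0,
\]
although $f$ has a positive minimum on the closed ball of radius $\rho/2$. So we may take $\lambda=2\alpha$ and $x=\mu-h_\lambda$. Both points $x\pm(\rho/2)e_1$ lie in the open ball, and the average of $f$ over them is $f(x)-\alpha\rho^2/4$. This average is positive, so $M_\lambda(\mu)\ge f(x)/\lambda\ge\rho^2/8$. The claim follows.

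For this $\lambda$, the variable in \eqref{expand} has mean at least $2t$ and variance at most $\rho^2+2k=16t+2k$. Chebyshev's inequality gives
\begin{equation}\label{power}
P_\mu(S_f\le t)\le\frac{16}{t}+\frac{2k}{t^2}\le\frac\eta2.
\end{equation}

For $V=\{f\le0\}$, reject when $S_f>t$. For $V=\{f=0\}$, reject when $\max(S_f,S_{-f})>t$; if $\mu\in V^\rho$, then $f$ has constant sign on the open ball of radius $\rho$ around $\mu$. In both cases \eqref{size} and \eqref{power} bound the total error by $\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:worst} for $D\ge3$}
The upper bound is \eqref{trivial}. For the lower bound it suffices to construct a cubic, and we may assume $k\ge k_0(\eta)$, since the case $D=1$ covers bounded $k$.

Put $\epsilon=(1-\eta)/32$ and $\zeta=(1-\eta)/4$. For a small $\theta$, let $m=\lfloor\theta^2k\rfloor$ and $\ell=k-m$. We fix $\theta=\theta(\eta)$ so that the model in Lemma~\ref{lem:quiet}(i) has $\fd\le\epsilon$. Let $R=a\sqrt\ell$ with $a$ as in \eqref{prior}, and let $K=K(3)$ be the constant of Lemma~\ref{lem:facts}(iii). For $x\in\R^\ell$, define
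\[
\Lambda_T(x)=\max_{y\in\R^m,\ |y|=1}T(x,y,y).
\]
This function of $x$ is Lipschitz with constant $\|T\|$. Set
\[
A_0=\{\Lambda_T(x)\ge8R\sqrt m\},\qquad A_1=\{\Lambda_T(x)\le6R\sqrt m,\ \|T\|\le K\sqrt k\}.
\]
Let $P^0$ be the model of Lemma~\ref{lem:quiet}(i). Let $P^1$ be the model $T=W$, for which $\fd=0$.

By Lemma~\ref{lem:facts}, the inequalities
\[
R/2\le|\mu|\le2R,\qquad\|W(u,\cdot,\cdot)\|\le3\sqrt m,\qquad\|W\|\le K\sqrt k
\]
hold together with probability at least $1-2e^{-\ell/4}-e^{-m/2}-e^{-k}\ge1-\epsilon$. On this event, $(\mu,T)\in A_1$ in the model $P^1$. In the model $P^0$,
\[
\Lambda_T(\mu)\ge T(\mu,v,v)\ge\frac R2(19-3)\sqrt m,
\]
so $(\mu,T)\in A_0$. Lemma~\ref{lem:transfer} now provides a fixed tensor $T$ with
\begin{equation}\label{hardT}
\cR\big(A_0(T),A_1(T)\big)\ge1-8\epsilon=1-\zeta.
\end{equation}
In particular, both sections are nonempty.

On $\R^k=\R^\ell\times\R^m$, consider the cubic
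\[
f(x,y)=7R\sqrt m\,|y|^2-T(x,y,y)+\zeta^2R\sqrt m,
\]
and let $V$ be either $\{f=0\}$ or $\{f\le0\}$. If $x\in A_0(T)$ and $y^*$ attains $\Lambda_T(x)$, then $f(x,0)>0\ge f(x,\zeta y^*)$. Hence $(x,y)\in V$ for some $y$ with $|y|\le\zeta$.

Next let $x\in A_1(T)$ and $\rho=R\sqrt m/(K\sqrt k)$. If $|x'-x|<\rho$, then $\Lambda_T(x')<7R\sqrt m$, so $f(x',y)>0$ for all $y$. Hence $(x,0)\in V^\rho$.

A test on $\R^k$ induces a test on $\R^\ell$ by filling the last $m$ coordinates with pure noise. Moving the mean from $(x,0)$ to $(x,y)$ changes any rejection probability by at most $|y|$. Thus \eqref{hardT} gives $\cR(V,V^\rho)\ge1-2\zeta>\eta$. Since $\ell\ge k/2$ and $m\ge\theta^2k/2$, we conclude that
\[
\rho_\eta(V)\ge\rho\ge\frac{\theta^{3/2}}{2K}\sqrt k.
\]
Finally, $\langle y,\nabla_yf\rangle=-2\zeta^2R\sqrt m\neq0$ on $\{f=0\}$, which proves comment (c). \qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:generic}}
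The upper bound only needs two deterministic properties of the system. They are verified in Appendix~\ref{app:regular}.

\begin{lemma}[Regularity of random systems]\label{lem:regular}
There are $K,\kappa,c>0$, depending only on $D$, such that for $1\le r\le ck$ the map $F=F_T/\sqrt k$ has the following properties with probability at least $1-2e^{-k}$:
\begin{compactenum}
\item[\textup{(G1)}] $\|\nabla^jF(x)\|\le K|x|^{D-j}$ for all $x$ and $1\le j\le D$;
\item[\textup{(G2)}] for all unit vectors $x\in\R^k$ and $w\in\R^r$, the matrix $\nabla^2\langle w,F\rangle(x)$ has at least $r+1$ eigenvalues that are at most $-\kappa$.
\end{compactenum}
\end{lemma}

We may assume $2e^{-k}\le\delta/2$, because $k\ge1/c$. Fix $F$ with these properties and write $V=V_T$. The $r\times k$ Jacobian $J=\nabla F$ may be nearly singular, so we normalize by
\[
\Sigma(x)=J(x)J(x)^\top+\tau(x)^2I_r,\qquad\tau(x)=\sqrt k\,(|x|+\sqrt k)^{D-2}.
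\]
If $L\ge1$ and $|x-x'|\le L\sqrt k$, then $\tau(x)\le(1+L)^{D-2}\tau(x')$. Moreover, (G1) gives $\|J(x)-J(x')\|\le KL^{D-1}\tau(x')$. Hence
\begin{equation}\label{stable}
\Sigma(x)\preceq C(D,L)\,\Sigma(x')\qquad\text{whenever }|x-x'|\le L\sqrt k.
\end{equation}

\subsubsection{The normalized signal}
We show that if $\mu\in V^\rho$ and $0<\rho\le\sqrt k$, then
\begin{equation}\label{signal}
|\Sigma(\mu)^{-1/2}F(\mu)|\ge c(D)\,\frac{\rho^D}{k^{(D-1)/2}}.
\end{equation}
The argument is a quantitative form of the principle that a large negative index forces a map to be open \cite[Chapter 20]{AS}.

Put $G=\Sigma(\mu)^{-1/2}F$ and $\lambda=4|G(\mu)|/\rho^2>0$. Let $x$ minimize $|G(x)|+\lambda|x-\mu|^2$ over $\R^k$. Comparison with the point $\mu$ shows that $|x-\mu|\le\rho/2$. Hence $G(x)\ne0$, and $|x|\ge\rho/2$ because $0\in V$. Let
\[
w=\Sigma(\mu)^{-1/2}G(x)/|G(x)|,\qquad\text{so that}\qquad w^\top\Sigma(\mu)w=1.
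\]
The first-order condition at $x$ reads $J(x)^\top w=-2\lambda(x-\mu)$, whence $|J(x)^\top w|\le\lambda\rho$. For $y\in\ker J(x)$ we have, as $s\to0$,
\[
|G(x+sy)|=|G(x)|+\frac{s^2}2\,y^\top\nabla^2\langle w,F\rangle(x)\,y+O(|s|^3).
\]
Minimality therefore gives $y^\top\nabla^2\langle w,F\rangle(x)y\ge-2\lambda|y|^2$ on $\ker J(x)$. This kernel has codimension at most $r$, so it meets the span of any $r+1$ orthogonal eigenvectors nontrivially. By (G2) and homogeneity,
\[
\kappa|w||x|^{D-2}\le2\lambda.
\]
Using \eqref{stable} with $L=1$, we obtain
\[
1\le Cw^\top\Sigma(x)w\le C\lambda^2\Big\{\rho^2+k\Big(1+\frac{\sqrt k}{|x|}\Big)^{2D-4}\Big\}\le C\lambda^2k^{D-1}\rho^{4-2D}.
\]
As $|G(\mu)|=\lambda\rho^2/4$, this is \eqref{signal}.

\subsubsection{The test}
Take auxiliary standard normal vectors $Z_0,Z_1,Z_2$, independent of each other and of $X$, with average $\bar Z$. The vectors $X_i=X+\sqrt3(Z_i-\bar Z)$ are independent, each with law $\cN(\mu,3I_k)$. With $\hat F=e^{-3\Delta/2}F$, define
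\[
U=\hat F(X_1)^\top\Sigma(X_0)^{-1}\hat F(X_2).
\]
For $2\le j\le D$ we have $k^{j-1}|\mu|^{2(D-j)}\le\tau(\mu)^2$. Thus \eqref{hermite}, \eqref{HS} and (G1) give, for every $w\in\R^r$,
\begin{equation}\label{cov}
\var\langle w,\hat F(X_1)\rangle\le3|J(\mu)^\top w|^2+C\tau(\mu)^2|w|^2\le Cw^\top\Sigma(\mu)w.
\end{equation}

Let $L=\sqrt{12/\eta}$. With probability at least $1-\eta/4$ we have $|X_0-\mu|\le L\sqrt k$; condition on such an $X_0$. The vectors $\Sigma(X_0)^{-1/2}\hat F(X_i)$, $i=1,2$, are then independent with mean $z=\Sigma(X_0)^{-1/2}F(\mu)$. By \eqref{stable} and \eqref{cov}, their common covariance satisfies $\Gamma\preceq C(D,\eta)I_r$. Consequently
\[
\E[U\mid X_0]=|z|^2,\qquad\var[U\mid X_0]=2z^\top\Gamma z+\tr\Gamma^2\le C_1(|z|^2+r),
\]
where $C_1=C_1(D,\eta)$. We reject when $U>2\sqrt{C_1r/\eta}$.

If $\mu\in V$, then $z=0$, and the conditional rejection probability is at most $\eta/4$. If $\mu\in V^\rho$ with $\rho=B\psi\le\sqrt k$, then \eqref{stable} and \eqref{signal} give $|z|\ge c(D,\eta)B^Dr^{1/4}$. For a large enough $B=B(D,\eta)$, Chebyshev's inequality bounds the conditional acceptance probability by $\eta/4$. The total error is then at most $\eta$. In the remaining case $B\psi>\sqrt k$, the bound follows from \eqref{trivial}. \qed

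\subsection{Proof of the lower bound in Theorem~\ref{thm:generic}}
Put $\epsilon=\delta(1-\eta)/32$, $\ell=k$ and $\theta=(\sqrt r/k)^{1/D}$, so that $\theta k=\psi^2$. Let $P^0$ and $P^1$ be the models in parts (iii) and (ii) of Lemma~\ref{lem:quiet}, respectively. First choose $\beta\in(0,1]$ so that $C(D)\beta^2\le\epsilon^2$. Then take $c$ so small that $1\le r\le ck$ implies $\theta\le1/16$, $r\le k/400$, $C(D)r/k\le\epsilon^2$ and
\[
\frac{4r}{\beta^2k}+e^{-k}+2e^{-k/4}\le\epsilon.
\]
Both models now have $\fd\le\epsilon$.

In the model $P^0$ we have $F_T(u)=0$, so $\mu\in V_T$. For $P^1$, use $\E|W(u^{\otimes D})|^2=r$ and Lemma~\ref{lem:facts}. With probability at least $1-\epsilon$,
\[
|F_T(u)|\ge\tfrac12\beta\sqrt k,\qquad\|T\|\le C(D)\sqrt k,\qquad|\mu|\ge\tfrac12a\sqrt k\ge\tfrac12\psi.
\]
On the ball of radius $2$ around the origin, $F_T$ is Lipschitz with constant $D2^{D-1}\|T\|$. Hence $\dist(u,V_T)\ge c_1\beta$ for some $c_1=c_1(D)$. Since $V_T$ is a cone, $\mu\in V_T^\rho$ with $\rho=c_1\beta\psi/2$.

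Apply Lemma~\ref{lem:transfer} to the semialgebraic sets $A_0=\{(x,T):x\in V_T\}$ and $A_1=\{(x,T):x\in V_T^\rho\}$. By Markov's inequality, $\fe(T)<(1-\eta)/2$ outside a set of $\gamma$-measure at most $\delta/2$. For all such $T$ we have $\cR(V_T,V_T^\rho)>\eta$, and so $\rho_\eta(V_T)\ge\rho$. \qed

\section{Planting in Gaussian tensors}\label{sec:plant}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
In the model $P^i$, let $\gamma_i$ be the law of $T$. Let $\pi_i^T$ be a regular conditional law of $\mu$ given $T$, defined for every $T$. Since $Z$ is independent of $(\mu,T)$, the conditional law of $X$ given $T$ is $\nu_i^T=\pi_i^T*\cN(0,I_\ell)$. Taking marginals shows that $\TV(\gamma_i,\gamma)\le\epsilon$, and therefore
\[
\int\TV(\nu_i^T,\nu)\,d\gamma_i=\TV\big(\text{law of }(X,T),\ \nu\otimes\gamma_i\big)\le2\epsilon.
\]
The function
\[
\fe_i(T)=\min\big\{1,\ \TV(\nu_i^T,\nu)+1-\pi_i^T(A_i(T))\big\}
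\]
has integral at most $3\epsilon$ under $\gamma_i$, hence at most $4\epsilon$ under $\gamma$. For every $T$ and every test $\phi$,
\[
\int\phi\,d\nu\le\sup_{\mu\in A_0(T)}\E_\mu\phi+\fe_0(T),\qquad
\int(1-\phi)\,d\nu\le\sup_{\mu\in A_1(T)}\E_\mu(1-\phi)+\fe_1(T).
\]
Add these inequalities and take $\fe=\fe_0+\fe_1$.
\end{proof}

Detectability is governed by the overlap of two posterior samples. In the setting \eqref{prior}, let $\mu'$ be a conditionally independent copy of $\mu$ given $X$. Put $u'=\mu'/|\mu'|$ and $q=\langle u,u'\rangle$.

\begin{lemma}[Posterior overlap]\label{lem:overlap}
For all $p\ge1$ and all integers $j\ge2$,
\begin{equation}\label{qmoments}
\|q\|_p\le C\big(\theta+\sqrt{p/\ell}\big),\qquad\|q^j\|_p\le C(j)\big(\theta^j+p/\ell\big).
\end{equation}
Moreover, $P(|q|>1/2)\le4e^{-\ell/128}$, and $\E(1-q^2)^{-r}\le4^r$ for integers $1\le r\le\ell/400$.
\end{lemma}

\begin{proof}
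Since $\E[\mu\mid X]=\theta X$, the pair $(\mu,\mu')/a$ has the law of $(G,G')$, where
\[
G'=\theta G+\sqrt{1-\theta^2}\,G''
\]
and $G,G''$ are independent standard normal vectors. With $\xi=\langle G/|G|,G''\rangle\sim\cN(0,1)$, we have $q|G'|=\theta|G|+\sqrt{1-\theta^2}\,\xi$. By Lemma~\ref{lem:facts}(i), outside an event of probability at most $2e^{-\ell/4}$,
\[
|q|\le4\theta+2|\xi|/\sqrt\ell.
\]
As $\theta\le1/16$, this gives the tail bound. Since $|q|\le1$, it also gives
\[
\|q\|_p\le4\theta+2\sqrt{p/\ell}+2e^{-\ell/(4p)},
\]
which implies the first bound in \eqref{qmoments}. The second is trivial for $p\ge\ell$. For $p<\ell$ it follows from $\|q^j\|_p=\|q\|_{jp}^j$ and $(p/\ell)^{j/2}\le p/\ell$.

Finally, $1-q^2=(1-\theta^2)Y/|G'|^2$, where $Y\sim\chi^2_{\ell-1}$ is the squared length of the part of $G''$ orthogonal to $G$. The formulas for chi-square moments give $\E|G'|^{4r}\le(\ell+4r)^{2r}$ and $\E Y^{-2r}\le(\ell-1-4r)^{-2r}$. By Cauchy--Schwarz,
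\[
\E(1-q^2)^{-r}\le\Big(\frac43\cdot\frac{\ell+4r}{\ell-1-4r}\Big)^r\le4^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quiet}]
Suppose $P_u$ has density $L_u$ with respect to $\gamma$. Then $(X,T)$ has density $\E[L_u(T)\mid X]$ with respect to $\nu\otimes\gamma$, where the expectation is over $u$ only. Bounding total variation by the chi-square divergence yields
\begin{equation}\label{second}
\fd^2\le\E\int L_uL_{u'}\,d\gamma-1.
\end{equation}
If $T=W+S$ with $S$ independent of $W$, the right side equals $\E e^{\langle S,S'\rangle}-1$. Here $S'$ is built from $u'$ and an independent sign vector $v'$.

We use one elementary estimate, which follows from the exponential series and $p!\ge(p/e)^p$: for a random variable $Y$ and a number $b\le1/(2e)$,
\begin{equation}\label{series}
\|Y\|_p\le bp\ \text{ for all integers }p\ge1\qquad\Longrightarrow\qquad\E e^Y-1\le2eb.
\end{equation}
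Since $\fd\le1$, a bound $\fd^2\le Cb$ is automatic when $b>1/(2e)$. So we may ignore the restriction on $b$.

(i) Here $\langle S,S'\rangle=361\,m\,q\langle v,v'\rangle^2$. Lemma~\ref{lem:facts}(iv) gives
\[
\|\langle v,v'\rangle^2\|_p\le\min\big(2p/m,\sqrt{p/m}\big).
\]
By independence and \eqref{qmoments},
\[
\|\langle S,S'\rangle\|_p\le Cm\Big(\theta\,\frac pm+\sqrt{\frac p\ell}\sqrt{\frac pm}\Big)=C\big(\theta+\sqrt{m/\ell}\big)p.
\]
Now apply \eqref{series}.

(ii) Here $\langle S,S'\rangle=\beta^2k\,q^D\langle v,v'\rangle$, and $\|\langle v,v'\rangle\|_p\le\min(1,\sqrt{p/r})$. Since $\theta^D=\sqrt r/k$,
\[
\|\langle S,S'\rangle\|_p\le C(D)\beta^2k\Big(\theta^D\sqrt{\frac pr}+\frac pk\Big)\le2C(D)\beta^2p.
\]
Again \eqref{series} applies.

(iii) Now $P_u$ has no density, so we approximate. For $0<s<1$, let
\[
T_s=W-(1-s)W(u^{\otimes D})\otimes u^{\otimes D}.
\]
Given $u$, the $r$ slices of $T_s$ are independent centered Gaussian vectors. Their covariance is $\Omega=I-(1-s^2)\omega\omega^\top$, where $\omega=u^{\otimes D}$. Define $\Omega'$ from $u'$ in the same way. A Gaussian integral gives
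\[
\int L_uL_{u'}\,d\gamma=\det(\Omega+\Omega'-\Omega\Omega')^{-r/2}=\big(1-(1-s^2)^2q^{2D}\big)^{-r/2}.
\]
As $s\downarrow0$, the law of $(X,T_s)$ converges weakly to that of $(X,T)$. Total variation is weakly lower semicontinuous, so \eqref{second} yields
\[
\fd^2\le\E(1-q^{2D})^{-r/2}-1\le\big(\E e^{rq^{2D}}-1\big)+\E\big[(1-q^2)^{-r/2}\mathbf 1\{|q|>1/2\}\big].
\]
By \eqref{qmoments}, $\|rq^{2D}\|_p\le C(D)r(r/k^2+p/k)\le2C(D)(r/k)p$. Thus \eqref{series} bounds the first term by $C(D)r/k$. By Cauchy--Schwarz and Lemma~\ref{lem:overlap}, the second term is at most
\[
2^{r+1}e^{-k/256}\le2e^{-k/512}\le Cr/k.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

For one constraint, a bound on the degree improves the order of the estimation rate uniformly only in degrees one and two. For typical constraints it gives a polynomial improvement in every fixed degree. Three questions are not settled here.

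\subsection{The worst system of quadrics}
Theorem~\ref{thm:worst} also gives the worst-case rate $k^{1/2}$ for systems of degree at least three. For $2\le r\le ck$ quadratic equations, our results only place the worst case between $k^{1/4}r^{1/8}$ and $k^{1/2}$. The test for one quadric uses a single multiplier and does not extend directly.

\subsection{Explicit hard cubics}
The tensor in \eqref{hardT} is obtained by a probabilistic argument. We do not know an explicit cubic with separation of order $k^{1/2}$.

\subsection{Growing degree and many equations}
The constants in Theorem~\ref{thm:generic} depend on $D$, and the theorem requires $r\le ck$. For $r\ge k$ the cone $V_T$ is almost surely $\{0\}$, so the separation falls back to $k^{1/4}$. We have not described the transition between these regimes.

\appendix

\section{Standard Gaussian facts}

We use Gaussian concentration in the following form \cite[Theorem 5.6]{BLM}. An $L$-Lipschitz function of a standard normal vector exceeds its mean by $t$ or more with probability at most $e^{-t^2/(2L^2)}$, and the same bound holds for the lower tail.

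\begin{lemma}\label{lem:facts}
\begin{compactenum}[(i)]
\item If $G\sim\cN(0,I_\ell)$, then each of the events $|G|<\sqrt\ell/2$ and $|G|>2\sqrt\ell$ has probability at most $e^{-\ell/4}$.
\item An $m\times m$ matrix with independent $\cN(0,1)$ entries has operator norm larger than $3\sqrt m$ with probability at most $e^{-m/2}$.
\item Let $W$ be a tensor of order $d$ with independent $\cN(0,1)$ entries and all side lengths at most $k$. For some $K=K(d)$, we have $\E\|W\|\le K\sqrt k$ and $P(\|W\|>K\sqrt k)\le e^{-k}$.
\item For $p\ge1$, a standard normal variable has $L^p$ norm at most $\sqrt p$. Independent sign vectors in $\R^m$ satisfy $\|\langle v,v'\rangle\|_p\le\min(1,\sqrt{p/m})$.
\item Let $Y,Y'$ be Gaussian vectors with equal means, such that $\var(Y_i-Y_j)\le\var(Y_i'-Y_j')$ for all $i,j$. Then $\E\max_iY_i\le\E\max_iY_i'$.
\end{compactenum}
\end{lemma}

\begin{proof}
Part (i) is the Chernoff bound for $\chi^2_\ell$, and (ii) is in \cite[Theorem II.13]{DS}. Part (iv) consists of the usual Gaussian moment bound and Khintchine's inequality. Part (v) is \cite[Theorem 2.2.3]{AT}.

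For (iii), take a $1/(2d)$-net with at most $(1+4d)^k$ points in each of the $d$ unit spheres. Then $\|W\|$ is at most twice the largest absolute value of the form on the product of the nets. This is a maximum over at most $(1+4d)^{dk}$ standard normal variables, so $\E\|W\|\le C(d)\sqrt k$. The tail bound follows by concentration, since $\|W\|$ is $1$-Lipschitz.
\end{proof}

\section{Proof of Lemma~\ref{lem:regular}}\label{app:regular}

Let $K_0=K(D+1)$ be the constant of Lemma~\ref{lem:facts}(iii). The tensor $\nabla^jF_T(x)$ is a sum of at most $D!$ contractions of $T$ with $D-j$ copies of $x$. Hence (G1) holds with $K=D!K_0$ on the event $\|T\|\le K_0\sqrt k$, which has probability at least $1-e^{-k}$.

For (G2), fix unit vectors $x,w$ and let $H=H(x,w)=\nabla^2\langle w,F_T\rangle(x)$. This matrix is a sum of $D(D-1)$ contractions of $T$ with unit vectors, so
\[
\|H\|\le D^2\|T\|\qquad\text{and}\qquad|H|\le D^2|T|.
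\]
Let
\[
N(x,w)=\max_{0\preceq\Pi\preceq I}\{-\tr(\Pi H)\}
\]
be the sum of the absolute values of the negative eigenvalues of $H$.

We first bound $\E N$ from below. By rotation invariance we may take $x=e_k$ and $w=e_1$. Each $H_{ij}$ with $i,j<k$ is then centered Gaussian with variance at least one. For $k\ge2$ this gives
\[
\E|H|\ge k^{-1}\sum_{i,j<k}\E|H_{ij}|\ge k/6.
\]
The nuclear norm satisfies $|H|^2\le\|H\|\,\|H\|_*$, so $(\E|H|)^2\le\E\|H\|\,\E\|H\|_*$ by Cauchy--Schwarz. Since $H$ and $-H$ have the same law,
\[
\E N=\tfrac12\E\|H\|_*\ge4\kappa k^{3/2},\qquad\text{where }\kappa=\frac1{288D^2K_0}.
\]
As a function of $T$, the variable $N$ is $D^2\sqrt k$-Lipschitz. Gaussian concentration therefore gives
\[
P(N<3\kappa k^{3/2})\le\exp\{-\kappa^2k^2/(2D^4)\}.
\]

Take $\epsilon$-nets of the two unit spheres, with $\epsilon=\kappa/(D^3K_0)$. They contain at most $(1+2/\epsilon)^{2k}$ pairs $(x,w)$. If $c$ is small, then $k\ge1/c$ is large. A union bound then shows that $N\ge3\kappa k^{3/2}$ at all these pairs with probability at least $1-e^{-k}$.

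Suppose in addition that $\|T\|\le K_0\sqrt k$. Moving $x$ and $w$ by at most $\epsilon$ changes $H$ by at most $D^3\epsilon\|T\|\le\kappa\sqrt k$ in operator norm, and so changes $N$ by at most $\kappa k^{3/2}$. Thus $N\ge2\kappa k^{3/2}$ for all unit $x,w$. If $n_0$ eigenvalues of $H$ are at most $-\kappa\sqrt k$, then
\[
2\kappa k^{3/2}\le N\le n_0D^2K_0\sqrt k+\kappa k^{3/2}.
\]
Hence $n_0\ge\kappa k/(D^2K_0)\ge r+1$, provided that $c\le\kappa/(2D^2K_0)$. Dividing $H$ by $\sqrt k$ gives (G2). \qed

\end{document}
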